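\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the density of periodic measures]{A short proof of the density of periodic measures for automorphisms of compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
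Yaari proved that, for an automorphism of a compact metrizable abelian group with the descending chain condition, every invariant probability measure is a limit of finitely supported invariant measures, and that single periodic orbits suffice when Haar measure is ergodic. We give a short, elementary proof of both assertions. Its main step is a rounding argument that produces small periodic solutions of a linear recurrence modulo $1$. The proof needs no specification property, $p$-adic analysis or classification of invariant measures.
\end{abstract}

\maketitle

\section{Introduction}
\subsection*{Dense periodic measures}
Throughout, a \emph{dynamical system} $(X,T)$ is a homeomorphism $T$ of a compact metrizable space $X$, and $\M_T(X)$ is its space of invariant Borel probability measures, with the weak-* topology. The system has \emph{dense periodic measures} if every member of $\M_T(X)$ is a limit of finitely supported members. It has \emph{dense ergodic periodic measures} if the approximating measures can also be taken ergodic.

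As in \cite{Yaari}, we speak of an \emph{abelian group dynamical system} when $X$ is a compact abelian group and $T$ is a continuous automorphism. Such a system is \emph{ergodic} if its Haar measure is. It satisfies the \emph{descending chain condition} (\emph{dcc}) if it has no infinite strictly decreasing sequence of closed invariant subgroups, where $Y$ is called invariant if $TY=Y$.

Density of periodic measures goes back to Parthasarathy \cite{Par} for full shifts, Sigmund \cite{Sig} for Axiom A diffeomorphisms, and Marcus \cite{Mar} for ergodic toral automorphisms. Levit and Vigdorovich \cite{LV} obtained it for unipotent toral automorphisms and asked about arbitrary ones. Yaari answered their question with the following theorem, which we reprove here.

\begin{theorem}[{\cite[Theorem 1.1]{Yaari}}]\label{thm main}
Every abelian group dynamical system satisfying the dcc has dense periodic measures. If the system is also ergodic, then it has dense ergodic periodic measures.
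\end{theorem}

Among its consequences are the Hilbert-Schmidt stability of finitely generated groups $\Z\ltimes G$ with $G$ abelian, and an approximate Liv{\v s}ic theorem \cite[Section 8]{Yaari}.

\subsection*{Specification and mean tracing}
The proof in \cite{Yaari}, the only earlier one we know of, rests on \emph{partial specification}, a tracing property with prescribed periods. That property is established for solenoids by $p$-adic methods and then carried through a tower of group extensions. In the non-ergodic case its periods must be matched with those of a unipotent quotient. This is done using Shah's extension of Ratner's measure classification and Hahn's unique ergodicity theorem.

We keep Yaari's division into an ergodic subgroup and a virtually unipotent quotient, and the idea of correcting a lifted periodic orbit, block by block, inside the subgroup. However, we ask only for \emph{mean tracing}: a periodic concatenation of orbit segments of length $K$ must be $\eps$-close on average to an orbit of \emph{some} period. What matters is that $K$ depends on $\eps$ alone. The argument then shortens in three places.
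\begin{enumerate}
\item An ergodic system with the dcc is a factor of a direct product of systems, each defined by one linear recurrence. For these, mean tracing follows by rounding. No tower of extensions or solenoid model is needed.
\item Dense periodic measures lift from \emph{any} quotient by an ergodic subgroup with mean tracing, by maximizing a test function along the cosets. No periods have to be matched.
\item The unipotent quotient therefore only needs to have dense periodic measures, and this follows from van der Corput's inequality.
\end{enumerate}
We use no result of \cite{Yaari}, and the outside facts we quote are textbook material. Partial specification itself \cite[Theorem 1.2]{Yaari} is bypassed, and we do not reprove it.

Several of our tools have precedents. Mean tracing is a periodic version of average shadowing \cite{Bla} and $\bar d$-shadowing \cite{KKK}; Can and Kulczycki \cite{CK} showed that partial specification implies average shadowing. Choosing periods $n$ for which the $n$th powers of the unimodular eigenvalues stay away from $1$ is an idea of Marcus \cite{Mar}, also used in \cite{Yaari}. Lindenstrauss and Schmidt \cite{LS} invert nonhyperbolic recurrences by partial fractions, as we do. Other sources are named where they are used.

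\subsection*{Outline and organization of the paper}
Section \ref{sec pre} fixes notation and Section \ref{sec structure} contains the algebraic reductions. Mean tracing is defined in Section \ref{sec tracing} and proved for ergodic systems in Section \ref{sec ergodic}. Section \ref{sec unipotent} treats the unipotent quotient, and Section \ref{sec dpm} joins the two parts.

\section{Preliminaries}\label{sec pre}
Let $\N=\{1,2,\dots\}$ and $\T=\R/\Z$, and let $|\theta|$ be the distance from $\theta\in\T$ to $0$. We write $\E_n a_n$ for the average of a periodic sequence of numbers over a period. For a periodic sequence $a$ in $\T$ or in $\C$, put $\|a\|=\E_n|a_n|$.

Metrics are denoted by $\rho$, and on groups they are taken translation invariant. For a function $F$ on a dynamical system, let $A_NF=\frac1N\sum_{n=0}^{N-1}F\circ T^n$. For a periodic point $y$, let $\m_y$ be the uniform measure on its orbit. The measures $\m_y$ are ergodic, and their convex combinations are exactly the finitely supported invariant measures. We will use the following standard criterion.

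\begin{lemma}\label{lem HB}
Let $(X,T)$ be a dynamical system. Suppose that for all $\mu\in\M_T(X)$, all $1$-Lipschitz $F:X\to\R$ and all $\eps>0$, some periodic point $y$ satisfies $\int F\,d\m_y>\int F\,d\mu-\eps$. Then $(X,T)$ has dense periodic measures.
\end{lemma}
\begin{proof}
If $\mu$ lies outside the closed convex hull of the measures $\m_y$, the Hahn-Banach theorem gives a continuous $F$ with $\int F\,d\mu>\sup_y\int F\,d\m_y$. After uniform approximation and rescaling, $F$ is $1$-Lipschitz, contrary to the hypothesis.
\end{proof}

\subsection{Duality}
Let $R=\Z[u,u^{-1}]$, and let $S\subseteq R$ be the set of finite products of polynomials $u^n-1$, $n\in\N$. If $(X,T)$ is an abelian group dynamical system, then $X$ and its group $\widehat X$ of characters $\chi:X\to\T$ are $R$-modules, with $ux=Tx$ and $u\chi=\chi\circ T$; see \cite{Sch}. Taking annihilators matches closed invariant subgroups with submodules. Since $R$ is Noetherian, the dcc says that $\widehat X$ is a finitely generated module. The dcc passes to closed invariant subgroups and to quotients.

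By the classical criterion of Halmos \cite{Hal}, $(X,T)$ is ergodic if and only if no nonzero character has a finite orbit. Equivalently, every $s\in S$ acts injectively on $\widehat X$. Dually,
\begin{equation}\label{eq ergodic}
(X,T)\text{ is ergodic}\quad\Longleftrightarrow\quad sX=X\text{ for all }s\in S.
\end{equation}

On two-sided sequences, $u$ acts as the shift $(ua)_k=a_{k-1}$. For $f\in R$ let
\[X_f=\{x\in\T^\Z: fx=0\},\]
with the automorphism $u$. The pairing $(g,x)\mapsto(gx)_0$ identifies $R/fR$ with $\widehat{X_f}$.

\section{Automorphisms of compact abelian groups}\label{sec structure}
We need two structural facts, one for ergodic systems and one for general systems.

\begin{proposition}\label{prop product}
An ergodic abelian group dynamical system $(X,T)$ satisfying the dcc is a continuous factor of a product $X_{f_1}\times\dots\times X_{f_k}$, where each $f_i\in R$ either is $0$ or vanishes at no root of unity.
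\end{proposition}

This comes from a known property of the localization $S^{-1}R$ (see \cite{Gra}), whose proof we include.

\begin{lemma}\label{lem PID}
The ring $S^{-1}R$ is a principal ideal domain.
\end{lemma}
\begin{proof}
As $R$ is a unique factorization domain, each nonzero ideal of $R$ has the form $gJ$, where $g\in R$ and the elements of the ideal $J$ have no common prime factor. It suffices to show that $J$ meets $S$. Let $Q=R/J$. By Gauss's lemma, $J$ generates the unit ideal of $\Q[u,u^{-1}]$, so $J$ contains some $N\in\N$. For every prime number $p$, the image of $J$ in $\mathbb F_p[u,u^{-1}]$ is nonzero, so $Q/pQ$ is finite. Hence $Q=Q/NQ$ is finite. The unit $u$ thus has finite order in $Q$, that is, $u^n-1\in J$ for some $n\in\N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop product}]
By the structure theorem for finitely generated modules over a principal ideal domain,
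\[S^{-1}\widehat X\cong\bigoplus_{i=1}^k S^{-1}(R/f_iR)\]
for some $f_i\in R$. Cyclotomic polynomials are units of $S^{-1}R$, so we may remove all cyclotomic factors from the nonzero $f_i$. Then each $R/f_iR$ embeds in its localization, by unique factorization. So does $\widehat X$, by ergodicity. Multiplication by a common denominator $s\in S$ of finitely many generators of $\widehat X$ now embeds $\widehat X$ in $\bigoplus_i R/f_iR$. The dual of this embedding is the required factor map.
\end{proof}

\begin{proposition}\label{prop subgroup}
An abelian group dynamical system $(X,T)$ satisfying the dcc has a closed invariant subgroup $Y$ such that $(Y,T)$ is ergodic and $(T^m-1)^r=0$ on $X/Y$ for some $m,r\in\N$.
\end{proposition}
\begin{proof}
By the dcc, the family $\{sX:s\in S\}$ has a minimal member $Y=s_0X$. Minimality gives $sY=Y$ for all $s\in S$, so $Y$ is ergodic by \eqref{eq ergodic}. The polynomial $s_0$ annihilates $X/Y$ and divides some $(u^m-1)^r$.
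\end{proof}

\section{Mean tracing}\label{sec tracing}
This section concerns arbitrary dynamical systems.

\begin{definition}\label{def tracing}
Let $(X,T)$ be a dynamical system and $K\in\N$. The \emph{$K$-concatenation} of a periodic sequence $(p_i)_{i\in\Z}$ in $X$ is the periodic sequence $(x^{(n)})_{n\in\Z}$ given by
\[x^{(iK+j)}=T^jp_i,\qquad i\in\Z,\quad 0\le j<K.\]
The system has \emph{mean tracing} if for each $\eps>0$ there is $K\in\N$ such that every $K$-concatenation $(x^{(n)})$ admits a periodic point $y\in X$ with
\[\E_n\,\rho(x^{(n)},T^ny)<\eps.\]
We then say that $y$ \emph{$\eps$-traces} the concatenation. The period of $y$ is unrestricted.
\end{definition}

\begin{lemma}\label{lem permanence}
Mean tracing does not depend on the metric, and it passes to continuous factors and to finite products.
\end{lemma}
\begin{proof}
Let $\varphi:(X,\rho)\to(X',\rho')$ be a continuous factor map and $\eps>0$. By compactness there is $C>0$ with $\rho'(\varphi x,\varphi y)\le\eps+C\rho(x,y)$ for all $x,y$. A $K$-concatenation in $X'$ lifts to one in $X$, by lifting $(p_i)$ periodically. If $y$ traces the lift to within $\eps/C$, then $\varphi y$ traces the original to within $2\eps$. The case $\varphi=\mathrm{id}$ gives independence of the metric. For products, use the sum metric and a common multiple of the lengths $K$, noting that a $KL$-concatenation is also a $K$-concatenation.
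\end{proof}

The next argument is of a classical kind; compare \cite{Par,Sig}.

\begin{proposition}\label{prop ergodic dense}
A system with mean tracing has dense ergodic periodic measures.
\end{proposition}
\begin{proof}
Fix $\mu\in\M_T(X)$, a finite set $\mathcal F$ of $1$-Lipschitz functions and $\eps>0$, and take $K$ from Definition \ref{def tracing}. Averages of finitely many point masses are dense among all probability measures. Hence there is a periodic sequence $(p_i)$ such that, for each $F\in\mathcal F$, the number $\E_iA_KF(p_i)$ is within $\eps$ of $\int A_KF\,d\mu=\int F\,d\mu$. Its $K$-concatenation satisfies $\E_nF(x^{(n)})=\E_iA_KF(p_i)$. A periodic point $y$ that $\eps$-traces it therefore has $|\int F\,d\m_y-\int F\,d\mu|<2\eps$ for all $F\in\mathcal F$.
\end{proof}

\section{Mean tracing for abelian group dynamical systems}\label{sec ergodic}
The aim of this section is the following result.

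\begin{theorem}\label{thm tracing}
Every ergodic abelian group dynamical system satisfying the dcc has mean tracing.
\end{theorem}

A concatenation in $X_f$ gives a sequence that satisfies the recurrence $fx=0$ except near the junctions. The next proposition removes this error at a small cost.

\begin{proposition}\label{prop small}
Suppose that $f\in R$ vanishes at no root of unity. For each $\eps>0$ there is $\delta>0$ such that every periodic $e\in\T^\Z$ with $\|e\|<\delta$ equals $fw$ for some periodic $w\in\T^\Z$ with $\|w\|<\eps$.
\end{proposition}

\subsection{Small solutions of a recurrence}
We will lift $e$ to a real sequence and divide by $f$. Errors can accumulate only at the roots of $f$ on the unit circle, and we prevent this by occasionally changing the lift. The changes come from a rounding device that is classical in approximation by integer polynomials; see \cite{Fer}. For a finite set $\Lambda$ of nonzero complex numbers, write $|p|_\Lambda=\max_{\lambda\in\Lambda}|p(\lambda)|$, with $|p|_\emptyset=0$.

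\begin{lemma}\label{lem rounding}
Let $\Lambda$ be a finite subset of the unit circle that is closed under conjugation and contains no root of unity, and let $\eta>0$. There is a finite set $H\subseteq\Z[u]$ such that every $p\in\R[u,u^{-1}]$ with $|p|_\Lambda\le1$ satisfies $|p-h|_\Lambda\le\eta$ for some $h\in H$.
\end{lemma}
\begin{proof}
We may assume that $l=|\Lambda|\ge1$. By Dirichlet's simultaneous approximation theorem, there is $m\in\N$ with $|u^m-1|_\Lambda\le\eta/l$. Given $p$, let $g$ be the unique polynomial of degree less than $l$ such that
\[g(\lambda)=\frac{p(\lambda)}{\lambda^m-1}\qquad\text{for all }\lambda\in\Lambda.\]
Its coefficients are real, by conjugation symmetry, and are bounded independently of $p$. Round them down to obtain $g_0\in\Z[u]$, and put $h=(u^m-1)g_0$. Only finitely many $h$ arise, and $|p-h|_\Lambda\le|u^m-1|_\Lambda\,|g-g_0|_\Lambda\le\eta$.
\end{proof}

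\begin{proof}[Proof of Proposition \ref{prop small}]
Regard $e$ as a real sequence with entries in $[-\frac12,\frac12)$; this does not change $\|e\|$. If $f$ is a monomial $cu^k$, take $w=u^{-k}e/c$. If the proposition holds for two polynomials, then it holds for their product. After factoring $f$, we may therefore assume that $f\in\Z[u]$ has degree $d\ge1$ and simple, nonzero roots.

Let $\Lambda$ be the set of roots of modulus $1$. Fix $0<\eta<\frac14$, take $H$ from Lemma \ref{lem rounding}, and suppose that $\|e\|<\delta$. Constants in $O(\cdot)$ will depend only on $f$, and those in $O_\eta(\cdot)$ only on $f$ and $\eta$. In particular, they do not depend on the period of $e$.

\smallskip
\emph{Step 1: choosing the period.} Let $q$ be a period of $e$. For $\lambda\in\Lambda$, the powers of $\lambda^q$ are equidistributed on the circle. So the set of $k\in\N$ with $|\lambda^{qk}-1|<1/d$ has density $\frac2\pi\arcsin\frac1{2d}\le\frac1{2d}$. As $|\Lambda|\le d$, these sets do not cover $\N$. Thus $e$ has a period $n=qk$ with
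\begin{equation}\label{eq period}
|\lambda^n-1|\ge1/d\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
Identify an $n$-periodic complex sequence $a$ with $\sum_{j=0}^{n-1}a_ju^j\in\C[u]/(u^n-1)$. The shift becomes multiplication by $u$, and it preserves $\|\cdot\|$. For every root $\lambda$ of $f$, the element $u-\lambda$ is invertible in this ring, because $\lambda^n\ne1$.

\smallskip
\emph{Step 2: choosing the lift.} We choose $h_0,\dots,h_{n-1}\in H\cup\{0\}$ in turn so that the polynomials
\[P_{-1}=0,\qquad P_k=\sum_{j=0}^ku^j\bigl(e_j-h_j(u)\bigr)\in\R[u]\]
satisfy
\begin{equation}\label{eq partial}
|P_k|_\Lambda\le2\eta\qquad\text{for }0\le k<n.
\end{equation}
Given $P_{k-1}$, let $p=u^{-k}P_{k-1}+e_k$. Then $P_k=u^k(p-h_k)$ and $|p|_\Lambda\le2\eta+\frac12\le1$. If $|p|_\Lambda\le2\eta$, put $h_k=0$. Otherwise call $k$ a \emph{reset}, and choose $h_k\in H$ so that $|P_k|_\Lambda\le\eta$.

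Let $k$ be a reset, and let $k'$ be the previous reset, or $-1$ if there is none. Then
\[2\eta<\Bigl|P_{k'}+\sum_{k'<j\le k}e_ju^j\Bigr|_\Lambda\le\eta+\sum_{k'<j\le k}|e_j|.\]
Since $\sum_{j=0}^{n-1}|e_j|<n\delta$, at most $n\delta/\eta$ of the $h_j$ are nonzero. Let $b$ be the class of $P_{n-1}$ modulo $u^n-1$. It is a real $n$-periodic sequence congruent to $e$ modulo $1$.

\smallskip
\emph{Step 3: dividing by $f$.} We claim that every root $\lambda$ of $f$ satisfies
\begin{equation}\label{eq root}
\|(u-\lambda)^{-1}b\|=O(\eta)+O_\eta(\delta).
\end{equation}
Define $n$-periodic sequences $t$ and $v$ by $t_j=e_j-h_j(\lambda)$ for $0\le j<n$, and $v=(u-\lambda)^{-1}t$. Then
\[(u-\lambda)^{-1}b=v-\sum_{j=0}^{n-1}u^j\,\frac{h_j(u)-h_j(\lambda)}{u-\lambda}.\]
The quotients on the right are polynomials from a finite set determined by $H$ and $\lambda$. So each summand has norm $O_\eta(1/n)$, and at most $n\delta/\eta$ summands are nonzero. The sum therefore has norm $O_\eta(\delta)$. For the same reason, $\|t\|=O_\eta(\delta)$. It remains to bound $\|v\|$.

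If $|\lambda|\ne1$, then $\|t\|=\|uv-\lambda v\|\ge\bigl|1-|\lambda|\bigr|\,\|v\|$, so $\|v\|=O_\eta(\delta)$. If $|\lambda|=1$, multiply the relation $v_{j-1}-\lambda v_j=t_j$ by $\lambda^j$ and sum over $0\le j\le k$ to get
\[v_{-1}-\lambda^{k+1}v_k=P_k(\lambda)\qquad\text{for }0\le k<n.\]
As $v_{n-1}=v_{-1}$, the case $k=n-1$ gives $|v_{-1}|\le2d\eta$, by \eqref{eq period} and \eqref{eq partial}. The same identity then gives $|v_k|\le2(d+1)\eta$ for all $k$. This proves \eqref{eq root}.

By the partial fraction expansion of $1/f$, the periodic sequence
\[w=\operatorname{Re}\sum_{f(\lambda)=0}\frac1{f'(\lambda)}\,(u-\lambda)^{-1}b\]
solves $fw=b$, and $\|w\|=O(\eta)+O_\eta(\delta)$. Choose first $\eta$ and then $\delta$ so that this bound is less than $\eps$, and reduce $w$ modulo $1$.
\end{proof}

\subsection{From small solutions to tracing}
\begin{proof}[Proof of Theorem \ref{thm tracing}]
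By Proposition \ref{prop product} and Lemma \ref{lem permanence}, it suffices to treat $X_f$, where $f$ is $0$ or vanishes at no root of unity. Give $\T^\Z$ the metric $\rho(x,y)=\sum_k2^{-|k|}|x_k-y_k|$.

Let $(x^{(n)})$ be a $K$-concatenation in $X_f$, and define a periodic $a\in\T^\Z$ by $a_{-n}=x^{(n)}_0$. The coordinate $(u^na)_k=x^{(n-k)}_0$ equals $x^{(n)}_k$ whenever $n$ and $n-k$ lie in the same block $[iK,(i+1)K)$. For fixed $k$, this excludes a proportion at most $|k|/K$ of the integers $n$. Hence
\[\E_n\,\rho(x^{(n)},u^na)\le\sum_{k\in\Z}2^{-|k|}\frac{|k|}{2K}=\frac2K.\]
The map $x\mapsto(fx)_0$ is Lipschitz, with a constant $C$ depending only on $f$. It sends $x^{(n)}$ to $0$ and $u^na$ to $(fa)_{-n}$, so $\|fa\|\le2C/K$.

Let $\eps>0$. If $K$ is large enough in terms of $f$ and $\eps$, Proposition \ref{prop small} gives a periodic $w$ with $fw=fa$ and $\|w\|<\eps$; when $f=0$, take $w=0$ instead. Then $y=a-w$ is a periodic point of $X_f$. Provided also that $K>2/\eps$, we have
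\[\E_n\,\rho(x^{(n)},u^ny)\le\frac2K+3\|w\|<4\eps.\qedhere\]
\end{proof}

\section{Virtually unipotent automorphisms}\label{sec unipotent}
We now treat the quotient in Proposition \ref{prop subgroup}.

\begin{proposition}\label{prop unipotent}
Let $(X,T)$ be an abelian group dynamical system satisfying the dcc, with $(T^m-1)^r=0$ for some $m,r\in\N$. Then $(X,T)$ has dense periodic measures.
\end{proposition}

For tori this is known from \cite{LV}. As in \cite[Section 6]{Yaari}, we approximate a point by torsion points of the closed subgroup it generates. We compare the orbits directly, using Weyl's theorem on polynomial sequences in a locally uniform form.

Put $\mathbf e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. For $d\in\N$ and $\beta\in\T$, let
\[W_d(\beta)=\sup_P\,\limsup_{N\to\infty}\Bigl|\frac1N\sum_{t=0}^{N-1}\mathbf e(P(t))\Bigr|,\]
where $P(t)=\beta t^d+\gamma_{d-1}t^{d-1}+\dots+\gamma_0$ with arbitrary $\gamma_i\in\T$.

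\begin{lemma}\label{lem Weyl}
If $\alpha\in\T$ is irrational and $\beta_k\to\alpha$, then $W_d(\beta_k)\to0$. In particular, $W_d(\alpha)=0$.
\end{lemma}
\begin{proof}
Summing a geometric series gives $W_1(\beta)=0$ for $\beta\ne0$. Let $d\ge2$ and $L\in\N$. The polynomial $P(t+h)-P(t)$ has degree at most $d-1$, and its coefficient of $t^{d-1}$ is $dh\beta$. Van der Corput's inequality (average over $L$ consecutive shifts and apply Cauchy-Schwarz) therefore gives
\[W_d(\beta)^2\le\frac1L+\frac2L\sum_{h=1}^{L-1}W_{d-1}(dh\beta).\]
Each $dh\alpha$ is irrational, so by induction $\limsup_kW_d(\beta_k)^2\le1/L$ for every $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop unipotent}]
The module $\widehat X$ is finitely generated over $R/(u^m-1)^rR$, and hence over $\Z$. So every closed subgroup of $X$ is the product of a torus and a finite group, and its torsion points are dense in it. Torsion points are periodic, since $X$ has finitely many points of each finite order.

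Let $\mu\in\M_T(X)$ and let $F:X\to\R$ be continuous. By Fatou's lemma, some $x\in X$ satisfies $\limsup_NA_NF(x)\ge\int F\,d\mu$. Let $Z$ be the closure of $\Z x$, a subgroup that need not be invariant. Choose torsion points $x_k\in Z$ with $x_k\to x$. We claim that for every continuous $\phi:X\to\C$,
\begin{equation}\label{eq compare}
\lim_{k\to\infty}\limsup_{N\to\infty}|A_N\phi(x_k)-A_N\phi(x)|=0.
\end{equation}
For $\phi=F$ this gives $\liminf_k\int F\,d\m_{x_k}\ge\int F\,d\mu$, and Lemma \ref{lem HB} finishes the proof.

By the Stone-Weierstrass theorem, it suffices to prove \eqref{eq compare} for $\phi=\mathbf e\circ\chi$ with $\chi\in\widehat X$. Choose $\ell\in\N$ such that $\ell\widehat Z$ is torsion-free, and put $c=\ell\,r!$ and $q=mc$. For integers $t\ge0$, the binomial theorem gives
\[T^{qt}=1+\sum_{i=1}^{r-1}\binom{ct}{i}(T^m-1)^i.\]
Each binomial coefficient here is a polynomial in $t$ with coefficients in $\ell\Z$ and no constant term. So for each $0\le a<q$ there are $\psi_1,\dots,\psi_{r-1}\in\ell\widehat Z$ with
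\[\chi(T^{a+qt}z)=\chi(T^az)+\sum_{i=1}^{r-1}\psi_i(z)\,t^i\qquad\text{for all }z\in Z,\ t\ge0.\]

It is enough to compare the averages for $x_k$ and $x$ along each progression $a+qt$. If all the $\psi_i$ vanish, these averages are $\phi(T^ax_k)$ and $\phi(T^ax)$, whose difference tends to $0$. Otherwise, let $d$ be the largest index with $\psi_d\ne0$. Since $\psi_d$ has infinite order and $\Z x$ is dense in $Z$, the element $\psi_d(x)$ is irrational. As $N\to\infty$, the absolute difference of the two averages has upper limit at most $W_d(\psi_d(x_k))+W_d(\psi_d(x))$. This tends to $0$ as $k\to\infty$, by Lemma \ref{lem Weyl}.
\end{proof}

\section{Dense periodic measures}\label{sec dpm}
It remains to pass from the quotient to the whole group.

\begin{proposition}\label{prop lift}
Let $(X,T)$ be an abelian group dynamical system and $Y$ a closed invariant subgroup. If $(Y,T)$ is ergodic and has mean tracing, and $(X/Y,T)$ has dense periodic measures, then $(X,T)$ has dense periodic measures.
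\end{proposition}
\begin{proof}
We check the criterion of Lemma \ref{lem HB}. Fix $\mu\in\M_T(X)$, a $1$-Lipschitz $F:X\to\R$ and $\eps>0$. Take $K$ from Definition \ref{def tracing} for $Y$ and $\eps$. Let $\pi:X\to X/Y$ be the projection, and define a continuous function on $X/Y$ by
\[G(\pi x)=\max_{p\in Y}A_KF(x+p).\]
Then $\int G\,d\pi_*\mu\ge\int A_KF\,d\mu=\int F\,d\mu$. So some finitely supported invariant measure $\nu$ on $X/Y$ satisfies $\int G\,d\nu>\int F\,d\mu-\eps$. Splitting $\nu$ into uniform measures on finite $T^K$-orbits, we find $z\in X$ such that $\pi z$ is periodic and
\begin{equation}\label{eq good orbit}
\E_i\,G(\pi T^{iK}z)>\int F\,d\mu-\eps.
\end{equation}
If $q$ is a period of $\pi z$, then $(T^q-1)z$ lies in $Y$, which equals $(T^q-1)Y$ by \eqref{eq ergodic}. After subtracting an element of $Y$, we may thus assume that $z$ itself is periodic.

Choose $p_i\in Y$, periodically in $i$, with $A_KF(T^{iK}z+p_i)=G(\pi T^{iK}z)$. Let $(y^{(n)})$ be the $K$-concatenation of $(p_i)$, and let $y\in Y$ be a periodic point that $\eps$-traces it. Then $z+y$ is periodic, and by \eqref{eq good orbit},
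\begin{align*}
\int F\,d\m_{z+y}&\ge\E_nF(T^nz+y^{(n)})-\eps\\
&=\E_iA_KF(T^{iK}z+p_i)-\eps>\int F\,d\mu-2\eps.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $(X,T)$ satisfy the dcc, and take $Y$ from Proposition \ref{prop subgroup}. Both $Y$ and $X/Y$ satisfy the dcc. The ergodic system $(Y,T)$ has mean tracing by Theorem \ref{thm tracing}, and $(X/Y,T)$ has dense periodic measures by Proposition \ref{prop unipotent}. Proposition \ref{prop lift} gives the first assertion. If $(X,T)$ is ergodic, then Theorem \ref{thm tracing} applies to $X$ itself, and Proposition \ref{prop ergodic dense} gives the second.
\end{proof}

\end{document}
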